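\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Optimal Burn-In]{Steady-State Estimation and Optimal Burn-In with Many Parallel Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov chain Monte Carlo, burn-in, initial transient, parallel simulation, Neyman orthogonality, minimax lower bounds}

\begin{abstract}
We determine how long $N$ parallel runs of a reversible Markov chain must be in order to estimate a stationary mean. Suppose that the relaxation time is $\tau$, the start is warm, and each run has $D$ steps. Discarding a burn-in leaves a bias of order $e^{-D/\tau}$, so root-$N$ accuracy takes $(\tau/2)\log N$ steps. We show that, for large $\tau$ and to first order, $(\tau/\pi)\log N$ steps are necessary and sufficient. For shorter runs the minimax error is $e^{-(1+o(1))L}$, where
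$$L=\int_0^{D/\tau}\sqrt{\frac{\log N}{\pi t}-1}\;dt .$$
It is attained by a linear estimator with explicit signed weights, which make the estimating equation nearly \emph{orthogonal} to the unknown initial distribution. The estimator comes with finite-sample confidence intervals.

The lower bound holds for \emph{every} black-box algorithm, including those that clone, kill and restart runs adaptively. We also bound the depth needed from a cold start, and we show that the gain from signed weights disappears without reversibility.
\end{abstract}

\maketitle

\section{Introduction}

Much of Bayesian computation, statistical physics and stochastic simulation consists in estimating a mean under the stationary law of a Markov chain. The error has two sources. One is sampling noise. The other is the bias caused by starting the chain away from stationarity. Running $N$ chains side by side divides the variance by $N$ and leaves the bias unchanged. When many processors are available, the bias therefore determines the running time.

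The usual remedy is to discard an initial segment of every run. If the chain forgets its start at the rate $e^{-j/\tau}$, the resulting error after $D$ steps is of order
\begin{equation}\label{eq:discard}
e^{-D/\tau}+N^{-1/2}
\end{equation}
or less. To balance the two terms one needs $D\approx(\tau/2)\log N$. Burn-in has been regarded as the sequential bottleneck of the method since the early work on replicated simulation and the debate between one long run and many short ones \cite{GH,Whitt,GR,Geyer,Rosenthal}. This raises two questions. Can parallel runs be combined so as to beat the bias $e^{-D/\tau}$ for all chains with a given relaxation time? If so, what is the best that any algorithm can do?

In this paper, we answer both questions for reversible chains with a warm start. The answer is expressed through the function
\begin{equation}\label{eq:L}
L(T,b):=\int_0^T\sqrt{b/t-1}\,dt=\sqrt{T(b-T)}+b\arcsin\sqrt{T/b},\qquad 0\le T\le b,
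\end{equation}
evaluated at $T=D/\tau$ and $b=(\log N)/\pi$.

Our \emph{first contribution} is an estimator whose error is essentially $e^{-L(T,b)}$. We treat the initial distribution as a nuisance parameter, and we choose an estimating equation whose derivative with respect to this nuisance is exponentially small, uniformly over chains. The nuisance is never estimated, and no model is fitted to the transient. Since $L(T,b)\ge\pi T/2$, the exponent in \eqref{eq:discard} improves by a factor of at least $\pi/2$. The factor grows without bound as $N$ increases.

Our \emph{second contribution} is a matching lower bound. It applies to all algorithms that access the chain by simulating transitions and evaluating the function of interest. These algorithms may use nonlinear statistics and may decide adaptively which states to continue. The two bounds together identify $(\tau/\pi)\log N$ as the critical run length for root-$N$ estimation. They also show that, at a given accuracy, the speed-up from additional processors is logarithmic in $N$.

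\subsection*{Links to the literature}
Glynn and Heidelberger \cite{GH} and Whitt \cite{Whitt} studied how much of each replication should be deleted. Explicit bounds of the type \eqref{eq:discard} in terms of the spectral gap go back to Aldous \cite{Aldous}; see also Rudolf \cite{Rudolf}. Margossian et al.\ \cite{Margossian} discuss the regime of many short chains on modern hardware. The closest precursors of our estimator are those of Snell and Schruben \cite{SS} and Sheth-Voss, Willemain and Haddock \cite{SWH}, who reweight or extrapolate the output under a parametric model for the transient. We know of no earlier procedure that improves the exponent in \eqref{eq:discard} uniformly over reversible chains, and of no lower bound that identifies the best exponent.

Other approaches use more than black-box access. Couplings can remove the bias at the price of a random run length \cite{GlynnRhee,JOA}. Particular dynamics can be parallelized in time \cite{LY,ACV}. Our lower bounds do not apply to methods that exploit such structure.

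Estimating equations that are insensitive to a nuisance parameter originate with Neyman \cite{Neyman}. The pairing of a linear estimator with a least favorable perturbation follows Donoho \cite{Donoho}, and Polyanskiy, Suresh and Wu \cite{PSW} analyze such a pair by complex analysis in a different problem. Analytically, our problem is one of extrapolation from noisy values \cite{DT}. The closest result there is due to Brown and Grabovsky \cite{BG}, who find an arcsine exponent for extrapolating a completely monotone function to a finite point. Here the target is the limit at infinity, there is a spectral gap, and the least favorable function must be realized by Markov chains that no adaptive algorithm can distinguish.

\subsection*{Plan of the paper}
Section \ref{sec:setting} introduces the chains and algorithms. Section \ref{sec:est} constructs the estimator, and Section \ref{sec:upper} bounds its error. Section \ref{sec:lower} determines the minimax error. Section \ref{sec:ext} treats cold starts and non-reversible chains. Notation, key tools and proofs are in Appendices \ref{app:not}--\ref{app:ext}.

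\section{The Simulation Setting and the Target Parameter}\label{sec:setting}

\subsection{Chains}
A simulation problem consists of a Markov kernel $P$ on a measurable space, a stationary law $\mu$, an initial law $\nu$, and a function $f$. The target is $\theta:=\int f\,d\mu$. Fix $\tau\ge1$ and $M\ge1$, and put $r:=e^{-1/\tau}$.

\begin{assumption}[Reversibility, Gap and Start]\label{ass}
(i) The kernel $P$ is reversible with respect to $\mu$, and its spectrum on the mean-zero subspace $L^2_0(\mu)$ lies in $[-1,r]$. (ii) The function $\varphi:=d\nu/d\mu-1$ exists and obeys $\|\varphi\|_{L^2(\mu)}\le M$. (iii) The function $f$ takes values in $[-1,1]$.
\end{assumption}

We call the start \emph{warm} when $M=1$. As with any burn-in rule, the bounds $\tau$ and $M$ are known to the user.

\subsection{Parallel Algorithms}

\begin{definition}[Black-Box Algorithm of Width $N$ and Depth $D$]\label{def}
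The algorithm works in rounds $0,1,\dots,D$ and makes at most $N$ calls in each round. A call either draws a new state from $\nu$, or names a state $x$ produced in an earlier round and draws a new state from $P(x,\cdot)$. Each draw uses fresh randomness. The algorithm receives a name for the new state and the value of $f$ there. Its calls and its output $\widehat\theta$ may depend on everything received in earlier rounds and on internal randomness.
\end{definition}

A state may be continued many times or not at all. The definition therefore covers independent runs, thinning, jackknife corrections, curve fitting, restarts, and splitting or resampling based on the observed values. The minimax error is
$$R_M(N,D,\tau):=\inf\ \sup\ \{\E(\widehat\theta-\theta)^2\}^{1/2},$$
where the infimum is over these algorithms and the supremum is over problems that obey Assumption \ref{ass}. We write $R:=R_1$.

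\begin{remark}[Positive Weights Cannot Help]
Take the symmetric chain on $\{-1,1\}$ with second eigenvalue $r$. Start it at $1$ and let $f(x)=x$. Then $M=1$, $\theta=0$ and $\E f(X_j)=r^j$. Every fixed convex combination of values observed up to time $D$ thus has bias at least $e^{-D/\tau}$, whatever $N$ is.
\end{remark}

\section{Estimation from Many Short Chains}\label{sec:est}

The estimator uses $N$ independent runs $(X_{ij})_{j=0}^D$, $i\le N$, started from $\nu$. It has tuning parameters $b\ge1$ and $0<T\le b$, and it is built in three steps.

\subsection{First Step: A Signed Distribution of Times}
Let $U$ be uniform on $(-1,1)$, and define
\begin{equation}\label{eq:w}
t(U):=T\sqrt{1-U^2},\qquad w(U):=\cos(b\artanh U-TU).
\end{equation}
The time $t(U)$ is measured in units of the relaxation time, and it receives the weight $w(U)$. A component of the transient that decays like $e^{-\lambda t}$ is multiplied by
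\begin{equation}\label{eq:G}
G(\lambda):=\E[w(U)e^{-\lambda t(U)}].
\end{equation}
The stationary component is multiplied by $g:=G(0)$.

\subsection{Second Step: Weights on the Steps of the Chain}
Put $\tau_1:=\tau+1$ and
\begin{equation}\label{eq:a}
a_j:=\E\Big[w(U)\,e^{-\tau_1t(U)}\frac{(\tau_1t(U))^j}{j!}\Big],\qquad j=0,1,\dots
\end{equation}
Then $\sum_j|a_j|\le1$ and $\sum_ja_jz^j=G(\tau_1(1-z))$ for $z\in[-1,1]$. Let $H:=\tau_1(I-P)$. Because $r\le\tau/(\tau+1)$, the spectrum of $H$ on $L^2_0(\mu)$ lies in $[1,\infty)$. For a run started from $\nu$,
\begin{equation}\label{eq:orth}
\E\sum_{j\ge0}a_j\{f(X_j)-\theta\}=\langle\varphi,\,G(H)(f-\theta)\rangle_{L^2(\mu)} .
\end{equation}
The right side is linear in the nuisance $\varphi$. Exact orthogonality for all chains would require $G$ to vanish on an interval, which forces $g=0$ by analyticity. The weights \eqref{eq:w} instead make $\sup_{\lambda\ge1}|G(\lambda)|$ of order at most $be^{-\pi b/2}$, while $g$ is larger by a factor close to $e^{L(T,b)}$.

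\subsection{Third Step: Solving the Estimating Equation}
We drop the weights beyond $D$ and set
\begin{equation}\label{eq:est}
\widehat\theta:=\frac1{Ng}\sum_{i=1}^N\sum_{j=0}^Da_jf(X_{ij}).
\end{equation}
The weights depend only on $(b,T,\tau)$. The dropped weights are negligible when
\begin{equation}\label{eq:depth}
\sqrt D\ge\sqrt{\tau_1T}+\sqrt{\log N}.
\end{equation}

\section{Theory: Estimation and Inference on the Stationary Mean}\label{sec:upper}

\begin{theorem}[\textbf{Finite-Sample Error and Honest Confidence Intervals}]\label{thm:upper}
Suppose that Assumption \ref{ass} and \eqref{eq:depth} hold, and let $L=L(T,b)$. Then $g>0$ and
$$|\E\widehat\theta-\theta|\le B:=\frac{6Mbe^{-\pi b/2}+1/N}{g}.$$
For $\alpha\in(0,1)$, the interval $\widehat\theta\pm\{B+g^{-1}\sqrt{2\log(2/\alpha)/N}\}$ contains $\theta$ with probability at least $1-\alpha$. If $b=\pi^{-1}\log(NM^2)$, then
\begin{equation}\label{eq:rmse}
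\{\E(\widehat\theta-\theta)^2\}^{1/2}\le19M(1+L^2)e^{-L}.
\end{equation}
\end{theorem}

For a warm start and $T=b$, the bound \eqref{eq:rmse} is of order $N^{-1/2}\log^2N$. A slightly larger $b$ and a finer variance bound remove the logarithms.

\begin{theorem}[\textbf{Root-$N$ Accuracy at the Critical Depth}]\label{thm:root}
Let $M=1$ and $T=b=\pi^{-1}(\log N+3\log\log N)$, and suppose that \eqref{eq:depth} holds. Then $N\E(\widehat\theta-\theta)^2\to0$ as $N\to\infty$, uniformly over $\tau\ge1$ and over problems that obey Assumption \ref{ass}.
\end{theorem}

\section{General Theory: The Limits of All Parallel Algorithms}\label{sec:lower}

The next theorem is the main result of the paper.

\begin{theorem}[\textbf{Minimax Error with a Warm Start}]\label{thm:main}
Let $\tau\ge1$, $N\ge24$, $b=(\log N)/\pi$ and $1\le D\le\tau b$. With $L=L(D/\tau,b)$,
\begin{equation}\label{eq:main}
\frac{e^{-L}}{2000\sqrt{1+L}}\ \le\ R(N,D,\tau)\ \le\ 19(1+L^2)\exp\Big(-L+\frac{2\log N}{\sqrt\tau}\Big).
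\end{equation}
\end{theorem}

\begin{corollary}[\textbf{The Shortest Burn-In}]\label{cor}
(i) Let $N\to\infty$ and $\tau\to\infty$ with $D/(\tau\log N)\to x\in(0,\infty)$. If $x<1/\pi$, then
$$R=N^{-e(x)+o(1)},\qquad e(x):=\sqrt{x(1/\pi-x)}+\pi^{-1}\arcsin\sqrt{\pi x}<\tfrac12 .$$
If $x>1/\pi$, then $(N\log N)^{-1/2}\lesssim R=o(N^{-1/2})$.

(ii) Let $\varepsilon\to0$ with $\log(1/\varepsilon)=o(\log N)$ and $\log N=o(\sqrt\tau\log(1/\varepsilon))$. The least depth for which $R\le\varepsilon$ is
$$(1+o(1))\,\frac\pi4\,\frac{\tau\log^2(1/\varepsilon)}{\log N}.$$
\end{corollary}

\begin{remark}[Size of the Gain]
The table gives the exponent of $1/N$ in the error when $D=x\tau\log N$.
$$\begin{array}{l|cccccc}
x&0.05&0.10&0.20&0.30&1/\pi&0.50\\\hline
\text{discarding a burn-in}&0.050&0.100&0.200&0.300&0.318&0.500\\
\text{minimax}&0.246&0.337&0.445&0.497&0.500&0.500
\end{array}$$
\end{remark}

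\begin{remark}[Role of the Relaxation Time]
The term $2\log N/\sqrt\tau$ in \eqref{eq:main} comes from passing between continuous and discrete time in \eqref{eq:a}. The exponent is therefore sharp for slowly mixing chains, which are the ones for which burn-in is costly. We do not determine it exactly for bounded $\tau$.
\end{remark}

\section{Theory: Cold Starts and Non-Reversible Chains}\label{sec:ext}

In high dimensions $\log M$ is typically large, and the usual burn-in has order $\tau\log M$.

\begin{theorem}[\textbf{Depth Needed from a Cold Start}]\label{thm:cold}
Let $\tau\ge8$ and $M\ge e^6$. There is an absolute constant $C$ such that the following hold.

(i) If $N\ge C\log^4M$ and $D\ge C\{\tau\log^2M/\log(NM)+\log N\}$, then $R_M\le1/10$.

(ii) If $1\le D\le\tau\log^2M/\{256\log(4N\tau^2M^2)\}$, then $R_M\ge1/4$.
\end{theorem}

Suppose that $\tau$ is at most polynomial in $NM$ and that the term $\log N$ in (i) does not dominate. The depth needed then has order $\tau\log^2M/\log(NM)$. In particular, a number of processors polynomial in $M$ saves at most a constant factor. We do not identify the sharp constant for cold starts.

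Reversibility enters \eqref{eq:orth} through the spectral theorem, and it cannot be dropped.

\begin{theorem}[\textbf{No Gain without Reversibility}]\label{thm:nonrev}
Let $M=1$, and replace Assumption \ref{ass}(i) by the condition that $P$ has norm at most $r$ on $L^2_0(\mu)$. For all $N$ and $D$, the minimax error lies between $e^{-D/\tau}/10$ and $e^{-D/\tau}+N^{-1/2}$.
\end{theorem}

\appendix

\section{Notation and Standard Facts}\label{app:not}

We write $\Phi$ for the standard normal distribution function and $\|m\|$ for the total variation of a signed measure. Logarithms are natural. From \eqref{eq:L},
\begin{equation}\label{eq:Lprop}
\sqrt{bT}\le L(T,b)\le2\sqrt{bT},\qquad\frac{\partial L}{\partial\sqrt T}=2\sqrt{b-T},\qquad\frac{\partial L}{\partial b}=\arcsin\sqrt{T/b}.
\end{equation}
Since $|\sinh x|\ge|x|$, for every $a>0$ we have
\begin{equation}\label{eq:cauchy}
\int_\R\frac{dx}{\sinh^2x+a^2}\le\frac\pi a .
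\end{equation}

We use three standard facts.
\begin{itemize}
\item[(F1)] A Poisson variable with mean $y$ exceeds $y+\sqrt{2yx}+x/3$ with probability at most $e^{-x}$ \cite[Chap.~2]{BLM}.
\item[(F2)] Let $X$ and $X'$ be jointly Gaussian standard vectors with cross-covariance matrix $A$. The kernel of $X'$ given $X$ has norm $\|A\|$ on the mean-zero functions. If $A$ is symmetric, the kernel is reversible \cite[Chap.~4]{Janson}.
\item[(F3)] If $\mu=N(0,I)$ and $\nu=N(a,I)$, then $\|d\nu/d\mu-1\|^2_{L^2(\mu)}=e^{|a|^2}-1$.
\end{itemize}

\section{Key Tools: The Optimal Weights and the Least Favorable Transient}\label{app:tools}

\begin{lemma}[\textbf{Near Orthogonality}]\label{lem:orth}
For $b\ge1$, $T>0$ and $\lambda\ge1$, we have $|G(\lambda)|\le6be^{-\pi b/2}$.
\end{lemma}

\begin{proof}
Substitute $U=\tanh v$. The sine part of the following integrand is odd, so
$$G(\lambda)=\frac12\int_\R\exp(ibv-iT\tanh v-\lambda T\sech v)\sech^2v\,dv .$$
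The integrand is holomorphic at $v=x+iy$ for $0\le y<\pi/2$. There $|\cosh v|^2=\sinh^2x+\cos^2y$, and the real part of the exponent is
$$-by+\frac{T\cos y\,(\sin y-\lambda\cosh x)}{|\cosh v|^2}\le-by .$$
We may therefore move the contour to the line $y=\pi/2-1/b$. By \eqref{eq:cauchy},
$$|G(\lambda)|\le\frac{\pi e^{1-\pi b/2}}{2\sin(1/b)}\le\frac{\pi e}{2\sin1}\,be^{-\pi b/2}\le6be^{-\pi b/2}.\qedhere$$
\end{proof}

\begin{lemma}[\textbf{Normalization}]\label{lem:norm}
For $0<T\le b$ and $L=L(T,b)$,
$$g\ge\frac{\pi b\,e^{-\pi b/2}\,e^{L-2}}{1+L^2}.$$
Moreover, if $T=b\to\infty$, then $b^{1/3}g$ converges to a positive constant.
\end{lemma}

\begin{proof}
Fix $b$, and regard $g$ as a function of $T$:
$$g(t)=\frac12\int_{-1}^1e^{i\psi(u)}du,\qquad\psi(u):=b\artanh u-tu .$$
The function $F(t):=tg(t)$ is a multiple of the regular Coulomb wave function \cite[Chap.~33]{DLMF}. We derive the properties that we need.

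\textsc{Step 1.} (Differential equation). Integrate the identity
$$\frac d{du}\{(1-u^2)e^{i\psi}\}=\{-2u+ib-it(1-u^2)\}e^{i\psi}$$
over $(-1,1)$. This gives $tg''+2g'+(t-b)g=0$. Equivalently, $F''=\kappa^2F$ on $(0,b]$, with $\kappa(t):=\sqrt{b/t-1}$. Also $F(0)=0$, and the Fourier transform of $\sech^2$ gives
$$F'(0)=g(0)=\frac{\pi b/2}{\sinh(\pi b/2)}\ge\pi be^{-\pi b/2}.$$
Hence $F$ is positive and convex on $(0,b]$, and $F(t)\ge g(0)t$.

\textsc{Step 2.} (Growth). Let $z:=F'-\kappa F$. Then $z(0+)=g(0)>0$. Because $\kappa$ decreases, $z'=-\kappa z-\kappa'F\ge-\kappa z$ on $(0,b)$. So $z>0$, that is, $(\log F)'\ge\kappa$. Put $t_0:=\min(T,1/b)$. By \eqref{eq:Lprop}, $L(t_0,b)\le2$ and $T/t_0=\max(1,bT)\le1+L^2$. The first claim follows from $F(T)\ge g(0)t_0e^{L-2}$.

\textsc{Step 3.} (The case $T=b$). Here $g=\int_0^1\cos\{b(\artanh u-u)\}du$. The phase has the increasing derivative $bu^2/(1-u^2)$. For fixed $A>0$, integration by parts shows that the range $u\ge Ab^{-1/3}$ contributes $O(A^{-2}b^{-1/3})$. On the remaining range, $b^{1/3}$ times the integral tends to $\int_0^A\cos(x^3/3)dx$. Letting $A\to\infty$ gives the limit $\pi\,\mathrm{Ai}(0)>0$.
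\end{proof}

The next lemma constructs a transient that is almost constant on $[0,T]$ and yet decays to zero at rate at least one.

\begin{lemma}[\textbf{Least Favorable Transient}]\label{lem:dual}
For $0<T<b$ there is a real signed measure $m$ on $[1,\infty)$ with $\|m\|\le1$ and
$$\Big|e^{-L(T,b)}-\int e^{-\lambda t}\,dm(\lambda)\Big|\le e^{-\pi b/2}\qquad\text{for all }t\in[0,T].$$
\end{lemma}

\begin{proof}
Let $\beta:=b/T>1$, and define $\omega\in(0,\pi/2)$ by $\cos^2\omega=1/\beta$. Fix $t\in[0,T]$. On the strip $0\le\operatorname{Im}v\le\pi/2$ with the point $0$ removed, set
\begin{gather*}
\lambda(v):=-i\Big(\beta\sinh v+\frac{\beta-1}{\sinh v}\Big),\qquad A(v):=\frac{\sin\omega\cos\omega}{\cosh^2v-\cos^2\omega},\\
\mathcal E(v):=\exp\{-ibv-i(b-T)\coth v-t\lambda(v)\}.
\end{gather*}

\textsc{Step 1.} (Boundedness). For $v=x+iy$ we have $|\sinh v|^2=\cosh^2x-\cos^2y$ and
$$\log|\mathcal E(v)|=by-t\beta\cosh x\sin y+(\beta-1)\sin y\,\frac{t\cosh x-T\cos y}{\cosh^2x-\cos^2y}.$$
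Since $t\le T$, the last fraction is at most $T/(\cosh x+\cos y)\le T$. Thus $\mathcal E$ is holomorphic and bounded on the punctured strip.

\textsc{Step 2.} (Residue). The function $A$ decays exponentially as $|x|\to\infty$. Its only pole in the closed strip is $i\omega$, with residue $1/(2i)$. We have $\lambda(i\omega)=0$ and
$$\mathcal E(i\omega)=\exp\{b\omega-(b-T)\cot\omega\}=e^{\pi b/2-L(T,b)}.$$
Apply the residue theorem with a small indentation at $0$. By Step 1 the indentation contributes nothing in the limit, so
\begin{equation}\label{eq:res}
\int_\R\mathcal EA\,dv-\int_{\R+i\pi/2}\mathcal EA\,dv=\pi e^{\pi b/2-L(T,b)}.
\end{equation}

\textsc{Step 3.} (Boundary lines). On the real line, $|\mathcal E|=1$, and $\int|A|\le\pi\cos\omega$ by \eqref{eq:cauchy}. At $v=x+i\pi/2$,
\begin{gather*}
\lambda=\lambda_x:=\beta\cosh x-\frac{\beta-1}{\cosh x}\ge1,\qquad -A=A_x:=\frac{\sin\omega\cos\omega}{\sinh^2x+\cos^2\omega},\\
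\mathcal E=e^{\pi b/2}\,e^{-i\{bx+(b-T)\tanh x\}}\,e^{-t\lambda_x}.
\end{gather*}
Let $m$ be the image under $x\mapsto\lambda_x$ of the measure $\pi^{-1}A_x\cos\{bx+(b-T)\tanh x\}\,dx$. It does not depend on $t$, and $\|m\|\le\sin\omega$ by \eqref{eq:cauchy}. Take real parts in \eqref{eq:res} and divide by $\pi e^{\pi b/2}$ to conclude.
\end{proof}

\section{Proofs for Section \ref{sec:upper}}\label{app:upper}

\subsection{Proof of Theorem \ref{thm:upper}}
For one run, put $S:=\sum_{j\le D}a_jf(X_j)$ and $S^\infty:=\sum_{j\ge0}a_jf(X_j)$. Both lie in $[-1,1]$. The sum $\sum_{j>D}|a_j|$ is at most the probability that a Poisson variable with mean $\tau_1T$ exceeds $D$. By (F1) and \eqref{eq:depth},
\begin{equation}\label{eq:trunc}
|S-S^\infty|\le1/N .
\end{equation}
We have $\sum_ja_j=g$ and $\|f-\theta\|_{L^2(\mu)}\le1$. Hence \eqref{eq:orth}, the spectral theorem and Lemma \ref{lem:orth} give $|\E S^\infty-g\theta|\le6Mbe^{-\pi b/2}$. Lemma \ref{lem:norm} shows that $g>0$, and the bias bound follows. The coverage statement follows from Hoeffding's inequality, applied to the $N$ independent copies of $S$.

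The standard deviation of $\widehat\theta$ is at most $1/(g\sqrt N)$. If $b=\pi^{-1}\log(NM^2)$, then $Me^{-\pi b/2}=N^{-1/2}$. The root mean squared error is then at most $8bMe^{-\pi b/2}/g$. Lemma \ref{lem:norm} and $8e^2/\pi<19$ give \eqref{eq:rmse}. \qed

\subsection{Proof of Theorem \ref{thm:root}}
\textsc{Step 1.} (Bias). By Lemma \ref{lem:norm}, $1/g=O(b^{1/3})$. Theorem \ref{thm:upper} then gives $\sqrt NB=O(b^{4/3}(\log N)^{-3/2})+o(1)\to0$.

\textsc{Step 2.} (Variance). Let $\Pi$ be an independent Poisson process with rate $\tau_1$. Put $Y_t:=X_{\Pi(t)}$ and $\bar f:=f-\theta$. The process $Y$ has semigroup $e^{-tH}$, and its density with respect to $\mu$ has $L^2(\mu)$ norm at most $\sqrt2$ at all times. Since $|\bar f|\le2$, for $s\le t$,
$$|\E\bar f(Y_s)\bar f(Y_t)|\le2\sqrt2\,\|e^{-(t-s)H}\bar f\|_{L^2(\mu)}\le3e^{-(t-s)}.$$
Now $S^\infty-g\theta$ is the average of $w(U)\bar f(Y_{t(U)})$ over $U$ and $\Pi$. Apply Jensen's inequality to the average over $\Pi$. With $U'$ an independent copy of $U$,
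$$\E(S^\infty-g\theta)^2\le3\,\E e^{-|t(U)-t(U')|}.$$
We have $|t(U)-t(U')|\ge(T/2)\,|U|\,\big||U|-|U'|\big|$. Given $U$, the last expectation is therefore at most $\min\{1,4/(T|U|)\}$, and its average is $O(T^{-1}\log T)$. With \eqref{eq:trunc}, this gives $N\operatorname{Var}\widehat\theta=O(b^{-1/3}\log b)\to0$. \qed

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

We first turn an almost constant transient into two problems that no algorithm can distinguish.

\begin{lemma}[\textbf{Reduction to Testing}]\label{lem:test}
Let $D\ge1$, $T=D/\tau$ and $\eta=(NT)^{-1/2}$. Let $c\in(0,1]$, and let $m$ be a signed measure on $[1,\infty)$ with $\|m\|\le1$. Suppose that on $[0,T]$ the function
$$h(t):=c-\int e^{-\lambda t}\,dm(\lambda)$$
is bounded in absolute value by $\eta$ and is $\eta$-Lipschitz. Then $R(N,D,\tau)\ge c/30$.
\end{lemma}

\begin{proof}
\textsc{Step 1.} (Finitely many modes). Write $h_j:=h(j/\tau)$ for $0\le j\le D$. By Carath\'eodory's theorem in $\R^{D+1}$, there are $r_1,\dots,r_q\in(0,r]$ and real numbers $m_1,\dots,m_q$ with $\sum_{k\ge1}|m_k|\le1$ and $h_j=c-\sum_{k\ge1}m_kr_k^j$ for these $j$. Add a mode with $r_0:=r$ and $m_0:=h_0$, and put
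$$\tilde h_j:=c-\sum_{k\ge0}m_kr_k^j=h_j-h_0r^j .$$
Then $\sum_{k\ge0}|m_k|\le3$ and $\tilde h_0=0$. Since $1-r\le1/\tau$, for $j<D$ we also have
\begin{equation}\label{eq:innov}
|\tilde h_{j+1}-r\tilde h_j|=|h_{j+1}-rh_j|\le2\eta/\tau .
\end{equation}

\textsc{Step 2.} (Two problems). The state is $(\xi_0,\dots,\xi_q,\zeta)$. Its coordinates move independently, as Gaussian autoregressions of order one with unit stationary variance and coefficients $r_0,\dots,r_q,r$. The stationary law $\mu$ is standard Gaussian. By (F2), Assumption \ref{ass}(i) holds.

For $s\in\{-1,1\}$, let $\nu_s$ be Gaussian with identity covariance. Under $\nu_s$ the coordinate $\xi_k$ has mean $-(s/5)\sign(m_k)|m_k|^{1/2}$, and $\zeta$ has mean zero. Let
$$f_s:=\sign\Big(\frac{sc}5+\sum_{k\ge0}|m_k|^{1/2}\xi_k+\zeta\Big).$$
By (F3), $\|\varphi\|^2\le e^{3/25}-1\le1$. Under $\mu$, the argument of the sign has variance at most $4$. The two targets therefore satisfy
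$$\theta_1=-\theta_{-1}\ge2\Phi(c/10)-1\ge c/15 .$$

\textsc{Step 3.} (Information in one call). Say that a state has generation $j$ if it lies $j$ transitions after a draw from $\nu_s$. States produced in round $i$ have generation at most $i$. For a state of generation $j$, define
$$\xi_k^\circ:=\xi_k+\frac s5\sign(m_k)|m_k|^{1/2}r_k^j,\qquad Z:=\frac s5\tilde h_j+\zeta .$$
Then $f_s=\sign(Z+\sum_k|m_k|^{1/2}\xi^\circ_k)$, and this formula does not involve $s$. It thus suffices to bound the information in the records $(\xi^\circ,Z)$ of all calls.

Order the calls, and condition on the internal randomness and on all earlier records. This determines the next call. The law of its vector $\xi^\circ$ does not depend on $s$, and $\xi^\circ$ is independent of its $Z$. For a draw from $\nu_s$, the variable $Z$ is standard normal, because $\tilde h_0=0$. For a transition from a state of generation $j<D$ with recorded value $z$,
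$$Z\sim N\Big(rz+\frac s5(\tilde h_{j+1}-r\tilde h_j),\ 1-r^2\Big).$$
By concavity, $1-r^2\ge(1-e^{-2})/\tau\ge0.86/\tau$. So \eqref{eq:innov} bounds the conditional Kullback--Leibler divergence between $s=1$ and $s=-1$ by
$$\frac2{25}\cdot\frac{4\eta^2}{\tau^2}\cdot\frac\tau{0.86}\le\frac{\eta^2}{2\tau}.$$

\textsc{Step 4.} (Conclusion). There are at most $ND$ transitions. By the chain rule, the divergence between the laws of the full records is at most $NT\eta^2/2=1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Hence for one value of $s$, the event $s\widehat\theta\le0$ has probability at least $1/4$. On this event $|\widehat\theta-\theta_s|\ge c/15$. The root mean squared error is thus at least $c/30$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $T:=D/\tau\le b$. Note that $b\ge1$, because $N\ge24$.

\textsc{Step 1.} (Upper bound). Define $T_*$ by $\sqrt{T_*}:=(\sqrt D-\sqrt{\log N})_+/\sqrt{\tau_1}$. Then $T_*\le T$ and
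$$\sqrt{T_*}\ge\sqrt T-\frac{\sqrt b}{2\tau}-\sqrt{\frac{\pi b}\tau}.$$
By \eqref{eq:Lprop},
$$L\ge L(T_*,b)\ge L-\frac{(1+2\sqrt\pi)b}{\sqrt\tau}\ge L-\frac{2\log N}{\sqrt\tau}.$$
If $T_*>0$, then \eqref{eq:depth} holds with $T_*$ in place of $T$, and we apply \eqref{eq:rmse}. If $T_*=0$, we use $\widehat\theta=0$, whose error is at most $1=e^{-L(T_*,b)}$.

\textsc{Step 2.} (A smooth transient). Set
$$\rho:=\sqrt{T/b}\le1,\qquad T':=T+\rho,\qquad b':=b+1+\pi^{-1}\log(4b).$$
Then $T'<b'$. Let $m'$ be the measure given by Lemma \ref{lem:dual} for $(T',b')$. Put $c:=e^{-L(T',b')}$ and $h^*(t):=c-\int e^{-\lambda t}dm'(\lambda)$, and define
$$h(t):=\frac1\rho\int_0^\rho h^*(t+u)\,du .$$
This function has the form required in Lemma \ref{lem:test}, with $dm=(\lambda\rho)^{-1}(1-e^{-\lambda\rho})\,dm'$. On $[0,T]$ we have $|h|\le e^{-\pi b'/2}$ and $|h'|\le2e^{-\pi b'/2}/\rho$. Since $e^{\pi b'}\ge4Nb$, both bounds are at most $(NT)^{-1/2}$. Therefore $R\ge c/30$.

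\textsc{Step 3.} (Comparison of exponents). First,
$$L(T',b')-L(T,b')\le\rho\sqrt{b'/T}=\sqrt{b'/b}\le1.6 .$$
Second, by \eqref{eq:Lprop},
$$L(T,b')-L\le(b'-b)\arcsin\rho\le\frac\pi2+\log2+\frac\rho2\log b .$$
Because $\rho b=\sqrt{bT}\le L$ and $\rho\le1$,
$$\rho\log b=\rho\log(\rho b)+\rho\log(1/\rho)\le\log(1+L)+1/e .$$
Adding these bounds gives $L(T',b')\le L+4.1+\frac12\log(1+L)$. The lower bound follows from $30e^{4.1}<2000$. \qed

\subsection{Proof of Corollary \ref{cor}}
For $x<1/\pi$, apply Theorem \ref{thm:main}. The function $L$ is continuous and homogeneous of degree one, so $L=(e(x)+o(1))\log N$.

For $x>1/\pi$, the choice of $T$ in Theorem \ref{thm:root} eventually satisfies \eqref{eq:depth}, which gives the upper bound. The lower bound follows from Lemma \ref{lem:test} with $m=0$ and $c=(ND/\tau)^{-1/2}$.

For (ii), fix $\delta\in(0,1)$. Let $D_\pm$ be $(1\pm\delta)(\pi/4)\tau\log^2(1/\varepsilon)/\log N$, rounded to an integer. The assumptions imply that $D_\pm\to\infty$ and $D_\pm/\tau=o(b)$. Hence
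$$L(D_\pm/\tau,b)=(2+o(1))\sqrt{bD_\pm/\tau}=(\sqrt{1\pm\delta}+o(1))\log(1/\varepsilon).$$
By Theorem \ref{thm:main}, eventually $R\le\varepsilon$ at $D_+$ and $R>\varepsilon$ at $D_-$. The claim follows because $R$ is nonincreasing in $D$. \qed

\section{Proofs for Section \ref{sec:ext}}\label{app:ext}

\subsection{Proof of Theorem \ref{thm:cold}}
Write $K:=\log M\ge6$.

\textsc{Part (i).} Use \eqref{eq:rmse} with $b=\pi^{-1}\log(NM^2)$ and $T=\min(b,9K^2/b)$. Condition \eqref{eq:depth} holds once $D\ge4\tau T+2\log N$, and this follows from the assumed bound on $D$ when $C$ is large.

If $T=9K^2/b$, then $L\ge3K$ by \eqref{eq:Lprop}. The error is then at most $19(1+9K^2)e^{-2K}<1/10$. If $T=b$, then $b\le3K$, so $L=\pi b/2\le5K$ and $Me^{-L}=N^{-1/2}$. The error is then at most $19(1+25K^2)/\sqrt N$, which is below $1/10$ when $C$ is large.

\textsc{Part (ii).} We keep all answers uninformative, in the spirit of Nemirovski's lower bound for parallel optimization \cite{Nemirovski}.

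\textsc{Step 1.} (The chain). Let $\delta:=\sqrt{2/\tau}\le1/2$ and $\ell:=\lceil K/(4\delta)\rceil$. The chain lives on $\{0,\dots,3\ell-1\}$. It proposes a step $+1$ with probability $(1+\delta)/2$ and a step $-1$ otherwise, and it stays in place if the step would leave the set. It is reversible with $\mu(x)\propto\varrho^x$, where $\varrho:=(1+\delta)/(1-\delta)\le e^{2.2\delta}$. Its nontrivial eigenvalues are $\sqrt{1-\delta^2}\cos(k\pi/(3\ell))$ for $1\le k<3\ell$ \cite[Sec.~XVI.3]{Feller}. They are at most $e^{-\delta^2/2}=r$.

Let $\nu$ be $\mu$ conditioned on $x<\ell$. Then
$$\|d\nu/d\mu\|^2_{L^2(\mu)}\le3\varrho^{2\ell}\le3e^{1.1K+2.2}\le M^2 .$$
For $s\in\{-1,1\}$, let $f_s(x):=s\,1\{x\ge2\ell\}$. The targets satisfy $\theta_1=-\theta_{-1}\ge1/3$.\textsc{Step 2.} (The algorithm rarely sees a nonzero value). Consider the fictitious run in which every answer is $0$. Its tree of calls is independent of the states. A state in this tree can reach $2\ell$ only if, for some $i\le D$, the last $i$ proposed steps leading to it sum to at least $\ell$.

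The assumption on $D$ gives $D\le\tau K/512$, and hence $\delta D\le\ell/2$. By Hoeffding's inequality and $\ell^2\ge\tau K^2/32$, each such event has probability at most
$$e^{-\ell^2/(8D)}\le e^{-\tau K^2/(256D)}\le(4N\tau^2M^2)^{-1}.$$
There are at most $ND^2\le N\tau^2M^2$ such events. So with probability at least $3/4$, the true runs for $s=1$ and $s=-1$ both coincide with the fictitious run, and they return the same estimate. Averaging the squared error over $s$ gives $R_M^2\ge(3/4)(1/9)>1/16$. \qed

\subsection{Proof of Theorem \ref{thm:nonrev}}
The average of $f(X_{iD})$ over $N$ independent runs attains the upper bound.

For the lower bound, let $\ell:=\lceil\tau\rceil$, $J:=D+\ell$ and $c:=e^{-D/\tau-2}$. The state is $(\xi_0,\dots,\xi_{J-1})$. With independent standard normal variables $\epsilon_k$, one transition sets
$$\xi_k'=r\xi_{k+1}+\sqrt{1-r^2}\,\epsilon_k\quad(k<J-1),\qquad\xi'_{J-1}=\epsilon_{J-1}.$$
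The standard Gaussian law $\mu$ is stationary. By (F2), the kernel has norm $r$ on $L^2_0(\mu)$. Put
$$A:=\frac{c\sqrt\ell}{\sum_{k<\ell}r^{-k}}\le\frac c{\sqrt\ell},\qquad u_k:=Ar^{-k}\quad(0\le k<J).$$
For $s\in\{-1,1\}$, let
$$\nu_s:=N(-su,I),\qquad f_s:=\sign\Big(sc+\ell^{-1/2}\sum_{k<\ell}\xi_k\Big).$$
Since $r^{-2}-1\ge2/\tau$ and $\tau\le\ell\le2\tau$, we have $|u|^2\le(c^2/\ell)(\tau/2)e^{2J/\tau}\le1/2$. By (F3), the start is warm.

Couple the two problems by using the same Gaussian noise. In generation $j\le D$, each coordinate $\xi_k$ with $k<\ell$ equals a variable not depending on $s$, minus $sr^ju_{k+j}=sAr^{-k}$. By the choice of $A$, these shifts cancel the term $sc$ in $f_s$ exactly. Every algorithm therefore receives the same answers in both problems. Its error in one of them is at least $|\theta_s|=2\Phi(c)-1\ge e^{-D/\tau}/10$. \qed

\end{document}
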